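\documentclass[12pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{para}[subsection]{}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gmlog}{\mathbb{G}_{m,\log}}
\newcommand{\Gtrop}{\mathbb{G}_{\mathrm{trop}}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\fs}{\mathrm{fs}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\oM}{\overline{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cHom}{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\Hom}{Hom}
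\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Int}{Int}

\begin{document}
\title{The structure of logarithmic algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all log algebraic groups of finite type over a geometric log point, working in the log flat topology. Up to a finite group, each of them arises from a classical algebraic group by enlarging a central torus logarithmically and dividing by a lattice. We deduce log versions of the theorems of Barsotti--Chevalley and Cartier, and the existence of quotients. The commutative groups form an abelian category.
\end{abstract}

{\bf Contents}

\medskip

\S\ref{sec:basic}. Basic facts.

\S\ref{sec:groups}. Log algebraic groups.

\S\ref{sec:classical}. The classical part.

\S\ref{sec:germs}. Germs.

\S\ref{sec:exp}. The exponential.

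\S\ref{sec:lattice}. Lattices.

\S\ref{sec:chev}. The theorems of Cartier and Chevalley.

\S\ref{sec:quot}. Quotients.

\S\ref{sec:standard}. The standard log point.

\section*{Introduction.}

Kato gives the abundance of group objects as one reason for working with fs log schemes (\cite{K1} 1.9.1). His log flat topology supplies many more groups, which are only sheaves. Among them are $\Gmlog$, its tropical quotient $\Gmlog/\Gm$, the log abelian varieties of \cite{KKN2}, and the log Jacobians of \cite{MW}. Each was found by a special construction. This paper answers the question of what all such groups are.

Take a connected algebraic group $G$ and a central homomorphism $h\colon\Gm^r\to G$. Enlarge each factor $\Gm$ to $\Gmlog$, or to a bounded part of $\Gmlog$. Push out along $h$, and divide by a lattice. Our main result, Theorem \ref{thm:main}, says that over a geometric log point {\it every connected log algebraic group of finite type is obtained in this way, canonically.} The group is not assumed to be commutative, log smooth, log flat, separated or proper.

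The basic theorems on algebraic groups then have log versions (\ref{thm:chev}, \ref{thm:quot}). In characteristic $0$, log algebraic groups are log smooth. A separated connected group is an extension of a proper one by a classical affine group. Kernels, quotients and extensions stay in the category. Moreover, a connected group modulo its center is classical, so there is no proper ``logarithmic $GL_n$'' which is a group (\ref{cor:GL}). In \S\ref{sec:standard} we deduce the structure theorem for fs log schemes over the standard log point. We do not treat families over a general base.

The closest earlier work concerns groups whose shape is partly given in advance. Finite commutative log group schemes are studied in \cite{K2}. The groups $G_{\log}^{(Y)}/Y$ with $G$ semi-abelian, which are the model for our construction, are due to Kajiwara, Kato and Nakayama \cite{KKN2}. In \cite{KKN6} \S2 they recover such a group from a model with a partial group law; there the semi-abelian scheme and the lattices are part of the data. Quotients of log abelian varieties by finite subgroups are constructed in \cite{Z} over a log point, and in \cite{KKNd} over any base.

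Some of our ideas have earlier sources. The argument in \ref{para:linear} is the usual one for tangent spaces of functors (\cite{Sch}). Enlarging a domain by extracting roots, as in \ref{prop:extend}, appears in \cite{KKN6} 2.3. The tropical part of our answer, a convex group modulo a lattice, is parallel to the theorem of Eleftheriou and Starchenko on groups definable in ordered vector spaces \cite{ES}; see \cite{HR} for groups definable in valued fields. We do not use these results.

\section{Basic facts.}\label{sec:basic}

We fix the base, describe its log points by polyhedra, and recall the log flat topology.

\begin{para}
{\it The base.} Let $k$ be an algebraically closed field, let $\Gamma\neq0$ be a divisible totally ordered abelian group, and let $P=\Gamma_{\ge0}$. Let $s$ be $\Spec k$ with the log structure $k^\times\oplus P$. We call $s$ a {\it geometric log point}. For $\Gamma=\Q$ it is the limit of the reduced Kummer coverings of the standard log point. For $\gamma,\gamma'\in P\cup\{\infty\}$, we write $\gamma\preceq\gamma'$ if $\gamma\le n\gamma'$ for some $n\ge1$.

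Let $(\fs/s)$ be the category of log schemes over $s$ which are locally of finite type over $k$ and which have, \'etale locally, a chart $P\to Q$ with $Q$ saturated and finitely generated over $P$. We write $\oM=M/\cO^\times$ additively. A morphism is {\it strict} if the log structure of the source is the inverse image of that of the target. We identify objects strict over $s$ with $k$-schemes. A closed point of an object always carries the induced log structure.
\end{para}

\begin{para}\label{para:poly}
{\it Polyhedra.} Let $L$ be a finitely generated free abelian group. Put $T_L=\cHom(L,\Gm)$ and $T_{L,\log}=\cHom(L,\Gmlog)$, where $\Gmlog(Z)=H^0(Z,M_Z^{\gp})$. Thus $T_{L,\log}(s)=T_L(k)\times\Hom(L,\Gamma)$.

A {\it polyhedron} is a non-empty subset $\Pi$ of $\Hom(L,\Gamma)$ defined by finitely many inequalities $\gamma+v(x)\ge0$ with $\gamma\in\Gamma$, $x\in L$. The elementary theory of linear inequalities holds over $\Gamma$, since Fourier--Motzkin elimination does. Let $Q(\Pi)\subset\Gamma\oplus L$ be the monoid of all $\gamma+x$ which are $\ge0$ on $\Pi$. By Farkas' lemma, it is the saturation of the monoid generated by $P$ and the defining inequalities. It is finitely generated over $P$, by Gordan's lemma applied to the cones on which $x\mapsto\min_\Pi x$ is linear. Hence saturation preserves our finiteness condition, and fiber products in $(\fs/s)$ are constructed as in \cite{K1} 1.8.

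Let $W_\Pi\subset T_{L,\log}$ be the subfunctor of those $g$ which send $Q(\Pi)$ into $M$. If $\Pi$ contains no line, it is represented by $\Spec(k\otimes_{k[P]}k[Q(\Pi)])$. If moreover the interior $\Int\Pi$ is non-empty, let $s_\Pi\subset W_\Pi$ be the closed point at which all non-zero elements of $Q(\Pi)$ vanish. We have
$$s_\Pi(s)=T_L(k)\times\Int\Pi.$$
Every closed point of an object of $(\fs/s)$ is isomorphic to some $s_\Pi$. In particular, {\it every non-empty object has an $s$-point.}

A {\it neighborhood} is a polyhedron $\Pi$ without lines such that $0\in\Int\Pi$. The identity $1$ of $T_{L,\log}$ is then an $s$-point of $s_\Pi$, and
\begin{equation*}\tag{\thesubsection.1}\label{equ:sandwich}
s_\Pi\subset W_\Pi\subset s_{2\Pi}.
\end{equation*}
Indeed, if $\gamma+x$ is a non-zero element of $Q(2\Pi)$, then $\gamma>0$ and $\gamma/2+x\in Q(\Pi)$. So $\gamma+x$ vanishes on $W_\Pi$.
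\end{para}

\begin{para}\label{para:top}
{\it The log flat topology.} A morphism $Z'\to Z$ is {\it log flat} if, fppf locally, it has a chart $Q\to R$ such that $Q^{\gp}\to R^{\gp}$ is injective and $Z'\to Z\otimes_{k[Q]}k[R]$ is flat. Log smoothness is also defined as in \cite{K1} 1.10. A {\it Kummer covering} of $Z$ is the pullback of $n\colon T_{L,\log}\to T_{L,\log}$ by a morphism $Z\to T_{L,\log}$. The {\it log flat topology} is generated by the Kummer coverings and the strict fppf coverings (cf.\ \cite{K1} 2.3, 2.7). From now on, sheaves, coverings and quotients refer to this topology.

We use the following results of \cite{K1}. Their proofs need finite generation only relative to $P$, and apply unchanged. See \cite{AHLS} for a systematic treatment of such bases.

(a) Log flat morphisms are stable under base change and composition (\cite{K1} 1.10, 1.11).

(b) Coverings are open maps, and remain surjective after base change (\cite{K1} 2.4, 2.5). Hence an $s$-point lifts to any covering.

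(c) The objects of $(\fs/s)$ and $\Gmlog$ are sheaves (\cite{K1} 3.1, 3.2).

(d) The quotient $\Gtrop:=\Gmlog/\Gm$ is the sheaf $Z\mapsto H^0(Z,\oM_Z^{\gp}\otimes\Q)$ (cf.\ \cite{K1} \S5).
\end{para}

\begin{lem}\label{lem:mono}
Let $f\colon Z'\to Z$ be a morphism, and let $z'$ be a closed point of $Z'$ with image $z$.

$(1)$ If $f$ is a monomorphism, $\oM_z^{\gp}\to\oM_{z'}^{\gp}$ is surjective. In particular, a subobject of a strict object is strict.

$(2)$ If $f$ is log flat and $\oM_z\to\oM_{z'}$ is bijective, $f$ is strict and flat near $z'$.
\end{lem}

\begin{proof}
(1) Let $C$ be the cokernel. The group $\Delta=\Spec k[C]$ acts on $z'$ over $z$. The action and the projection $\Delta\times z'\to z'$ must then be equal, so $C=0$. For the last assertion, note that a sharp submonoid of $\Gamma$ containing $P$ is equal to $P$.

(2) Take a chart $Q\to R$ as in \ref{para:top}, and localize it so that $Q/Q^\times=\oM_z$ and $R/R^\times=\oM_{z'}$. Then $R$ is the pushout of $Q$ along the injection $Q^\times\to R^\times$. So $k[Q]\to k[R]$ is flat.
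\end{proof}

\begin{para}
{\it Bounded parts.} For $0<\gamma\in\Gamma$, let $\Gmlog^{(\gamma)}\subset\Gmlog$ be the union of the subsheaves $W_{[-n\gamma,n\gamma]}$, $n\ge1$. Put $\Gmlog^{(\infty)}=\Gmlog$, and $\Gtrop^{(\gamma)}=\Gmlog^{(\gamma)}/\Gm$.

For a neighborhood $\Pi$, let $\langle\Pi\rangle\subset T_{L,\log}$ be the subgroup sheaf generated by $W_\Pi$. It contains every $W_{n\Pi}$, because $n\colon W_\Pi\to W_{n\Pi}$ is a Kummer covering.

Given a finite chain of direct summands of a free abelian group, we call a basis {\it adapted} if each member of the chain is spanned by a part of the basis.
\end{para}

\begin{lem}\label{lem:box}
For a suitable basis of $L$, we have $\langle\Pi\rangle=\prod_i\Gmlog^{(\gamma_i)}$ with $0<\gamma_i\le\infty$.
\end{lem}

\begin{proof}
For $x\in L$, let $w(x)\le\infty$ be the maximum of $x$ on $\Pi-\Pi$. The subgroups $\{x\ ;\ w(x)\preceq\gamma\}$ form a finite chain of direct summands of $L$. Take an adapted basis $(x_i)$, with dual basis $(e_i)$, and put $\gamma_i=w(x_i)$. Clearly $\langle\Pi\rangle\subset\prod_i\Gmlog^{(\gamma_i)}$. We show that $\langle\Pi\rangle$ contains the $i$-th factor.

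Assume $\gamma_i<\infty$. The polyhedron $\Pi-\Pi$ is defined by finitely many inequalities $|v(x)|\le w(x)$, and $e_i(x)\ne0$ implies $\gamma_i\preceq w(x)$. Hence $\gamma_ie_i=v'-v$ with $v,v'\in n\Pi$ for some $n$. Then $v\cdot e_i(W_{[0,\gamma_i]})\subset W_{n\Pi}$. We conclude because $W_{[0,\gamma_i]}$ generates $\Gmlog^{(\gamma_i)}$.

Assume $\gamma_i=\infty$. Then $e_i$ kills every $x$ which is bounded on $\Pi$. So a positive multiple of $e_i$ is a difference of two integral elements of the recession cone of $\Pi$. For such an element $c$, we have $c(M)\subset W_\Pi$. We conclude because $M$ generates $\Gmlog$, and $\Gmlog$ is divisible.
\end{proof}

\section{Log algebraic groups.}\label{sec:groups}

\begin{defn}\label{defn:group}
A {\it log algebraic group} over $s$ is a sheaf of groups $A$ on $(\fs/s)$ with the following two properties.

(i) For any object $Z$ and any $a\in A(Z)$, the locus $\{a=e\}=Z\times_As$ is represented by an object quasi-compact over $Z$. Hence all fiber products $Z\times_AZ'$ are representable.

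(ii) There are an object $U$ and a surjection of sheaves $U\to A$ which is log flat, that is, $U\times_AZ\to Z$ is log flat for all $Z\to A$.

We say that $A$ is {\it of finite type} if there is a morphism $Z\to A$ with $Z$ quasi-compact such that $Z(s)\to A(s)$ is surjective. It is {\it separated} if the loci in (i) are finite over $Z$. It is {\it proper} if it is separated and there is a morphism $Z\to A$, surjective on $s$-points, with $Z$ proper over $k$. It is {\it connected} if every morphism from $A$ to a constant sheaf is constant.
\end{defn}

Condition (ii) is weaker than the existence of a log \'etale covering as in \cite{KKN4} 10.1, or of a log smooth covering as in \cite{MW}. Nothing is assumed about $U\to s$.

\begin{para}\label{para:standard}
{\it Standard groups.} Let $G$ be a connected group scheme of finite type over $k$. Let $T=\Gm^r$, let $h\colon T\to G$ be a homomorphism with central image, and let $0<\gamma_1,\dots,\gamma_r\le\infty$. Put
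$$D=\prod_i\Gmlog^{(\gamma_i)},\qquad E=(G\times D)/T,\qquad\cV=D/T=\prod_i\Gtrop^{(\gamma_i)},$$
where $T$ is embedded by $t\mapsto(h(t),t^{-1})$. We call $E$ a {\it standard group}. There is an exact sequence
$$1\to G\to E\to\cV\to1.$$
If $\mu\subset\Ker h$ is finite, $E$ does not change when $T$ and $D$ are replaced by $T/\mu$ and $D/\mu$. The latter is again a product as above, for an adapted basis.

Let $B=\prod_i[-\gamma_i,\gamma_i]\subset\Gamma^r$, where the $i$-th factor is $\Gamma$ if $\gamma_i=\infty$. Then $\cV(s)=\bigcup_nnB$. Let $d$ be the number of finite $\gamma_i$, and define a homomorphism with dense image
$$\st\colon\cV(s)\to\R^d\ ;\quad(v_i)_i\mapsto\bigl(\sup\{c\in\Q\ ;\ c\gamma_i\le v_i\}\bigr)_{\gamma_i<\infty}.$$
A {\it lattice} in $E$ is a subgroup $Y\subset E(s)$, central in $E$, which $\st$ maps isomorphically onto a lattice of $\R^d$. We regard $Y$ also as a constant subsheaf of $E$, and as a subgroup of $\cV(s)$.

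A central subgroup $Y$ with $Y\cap G(k)=\{e\}$ is a lattice if and only if all the sets $Y\cap nB$ are finite and $\cV(s)=Y+nB$ for some $n$. (Note that the kernel of $\st$ is torsion free and contained in $B$.)
\end{para}

\begin{para}
{\it Examples.} Let $r=1$. For $G=\Gm$ and $h=\mathrm{id}$, the group $E/Y$ is $\Gmlog$ if $\gamma_1=\infty$, and a log Tate curve otherwise. For $G=\{e\}$, it is $\Gtrop$ or a tropical circle. Log abelian varieties (\cite{KKN2}) give examples with $G$ semi-abelian, $h$ an isomorphism onto the torus part, and $d=r$.
\end{para}

\begin{thm}\label{thm:main}
$(1)$ Let $A$ be a log algebraic group of finite type over $s$. Then $A$ is the disjoint union of finitely many cosets of a connected normal subgroup $A^0$, and
$$A^0\cong E/Y$$
for a standard group $E$ and a lattice $Y$ in $E$.

$(2)$ Conversely, any such $E/Y$ is a connected log algebraic group of finite type.

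$(3)$ Every homomorphism $E'/Y'\to E/Y$ lifts uniquely to a homomorphism $E'\to E$. In particular, the pair $(E,Y)$ in $(1)$ is determined by $A$.
\end{thm}

The proof occupies \S\ref{sec:classical}--\S\ref{sec:lattice}.

\begin{rem}
(1) Descent for Kummer coverings is essential. Inside the log Tate curve $\Gmlog^{(\gamma)}/\gamma\Z$, consider the subgroup generated by $W_{[-\gamma,\gamma]}$ as a sheaf for the classical \'etale topology. It has the same $s$-points as the Tate curve. But it is a smaller sheaf, since its sections over $s_{[-2\gamma,2\gamma]}$ are all constant.

(2) It is also essential that $\Gamma$ is totally ordered. Over the fs log point with monoid $\N p\oplus\N q$, consider the subgroup of $\Z/2$ whose non-zero section exists exactly on the locus $p\le q$. It is representable and is not a union of cosets of a connected subgroup. Such a base behaves like a family of geometric log points.
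\end{rem}

\section{The classical part.}\label{sec:classical}

In \S\ref{sec:classical}--\S\ref{sec:exp}, $A$ is any log algebraic group, not necessarily of finite type. For a neighborhood $\Pi$, we call a section $a\in A(s_\Pi)$ {\it pointed} if $a(1)=e$.

\begin{prop}\label{prop:G}
The restriction of $A$ to strict objects is represented by a group scheme locally of finite type over $k$. Let $G$ be its identity component, regarded as a strict object.

$(1)$ The homomorphism $G\to A$ is injective.

$(2)$ Let $a\in A(Z)$, and let $z$ be a closed point of $Z$ such that $a|_z\in G(z)$. Then $a$ is a section of $G$ on an open set containing $z$.

$(3)$ Every pointed section of $A$ commutes with $G$.
\end{prop}

\begin{para}\label{para:V}
We first construct a connected strict object $V$, a log flat morphism $V\to A$, and a point $u\in V(s)$ over $e$.

By \ref{para:top} (b), $e$ lifts to a point $u\in U(s)$. After \'etale localization at $u$, there is a strict morphism $U\to W_\Pi$ sending $u$ to $1$, where $\Pi$ is a neighborhood. The morphism $T_L=W_{\{0\}}\to W_\Pi$ is log flat, as it has the chart $Q(\Pi)\to P\oplus L$. Take for $V$ the connected component of $u$ in $U\times_{W_\Pi}T_L$.
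\end{para}

\begin{para}
We prove the representability. Let $\cA$ be the restriction of $A$ to strict objects; it is an fppf sheaf. For a strict $Z\to A$, the subobject $V\times_AZ$ of $V\times Z$ is strict and flat over $Z$, by \ref{lem:mono}. The same holds for the translates $aV$, $a\in A(s)$. So $V'=\coprod_aaV$ is an fppf covering of $\cA$, and $V'\times_AV'$ is a flat equivalence relation, quasi-compact over $V'\times V'$.

The fppf quotient of a scheme by a flat equivalence relation locally of finite presentation is an algebraic space (\cite{A2} 6.3). A quasi-separated group algebraic space locally of finite type over a field is a scheme (\cite{A1} 4.2). Hence $\cA$ is a group scheme. As $V$ is connected, $V\to A$ factors through $G$.
\end{para}

\begin{para}\label{para:Gproof}
We prove (1)--(3) of \ref{prop:G}.

The kernel of $G\to A$ is a subobject of $G$. So it is strict by \ref{lem:mono} (1), and hence trivial. This proves (1).

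For (2), we may assume $a|_z=e$. The log flat morphism $Z'=V\times_AZ\to Z$ has the section $(u,z)$ over $z$; let $z'$ be its image. The map $\oM_z\to\oM_{z'}$ has a left inverse. It is surjective on groups, because $Z'$ is a subobject of $V\times Z$. So it is bijective, and $Z'\to Z$ is strict and flat near $z'$. Thus $a$ comes from $V$, fppf locally near $z$. This proves (2).

For (3), let $b\in A(s_\Pi)$ be pointed, and let $g$ be the universal section of $G$. Consider $c=bgb^{-1}\in A(s_\Pi\times G)$. By (2), $c$ is a section of $G$ on $s_\Pi\times O$ for some open set $O\subset G$ containing $e$. Such a section is just a morphism of schemes $O\to G$, so it can be computed after pulling back by $1\colon s\to s_\Pi$. Hence $c=g$ on $s_\Pi\times O$. Since the multiplication $O\times O\to G$ is an fppf covering, $b$ commutes with all of $G$. \qed
\end{para}

\section{Germs.}\label{sec:germs}

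We now introduce a substitute for the Lie algebra, in which the points $s_\Pi$ play the role of the dual numbers.

\begin{para}
For $L$ as in \ref{para:poly}, put
$$\hat A(L)=\varinjlim_\Pi\Ker\bigl(A(s_\Pi)\to A(s)\bigr),$$
where $\Pi$ ranges over smaller and smaller neighborhoods in $\Hom(L,\Gamma)$. We call the class of a pointed section its {\it germ}. A homomorphism $L\to L'$ induces $T_{L',\log}\to T_{L,\log}$, which sends $s_{\Pi'}$ into $s_\Pi$ when $\Pi'$ is small. So $\hat A$ is a covariant functor with values in groups.
\end{para}

\begin{lem}\label{lem:joint}
If $L\to\prod_iL_i$ is injective, so is $\hat A(L)\to\prod_i\hat A(L_i)$.
\end{lem}

\begin{proof}
Let $a\in A(s_\Pi)$ be a pointed section whose germ is in the kernel, and let $K=\{a=e\}\subset s_\Pi$. Let $z$ be the closed point of $K$ through which $1$ factors. For small $\Pi_i$, the morphism $s_{\Pi_i}\to s_\Pi$ factors through $K$. It preserves $1$, so it factors through $z$. Hence $\Gamma\oplus L\to\oM_z^{\gp}$ is injective. It is surjective by \ref{lem:mono} (1). So $z=s_{\Pi'}$ for a polyhedron $\Pi'\subset\Pi$. Since $1\in z(s)$, this $\Pi'$ is a neighborhood, and the germ of $a$ is trivial.
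\end{proof}

\begin{para}\label{para:linear}
The map $\hat A(L_1\oplus L_2)\to\hat A(L_1)\times\hat A(L_2)$ is injective by \ref{lem:joint}, and is surjective because of the inclusions $L_i\to L_1\oplus L_2$. Thus $\hat A$ preserves finite products. Therefore the addition of $L$ induces on $\hat A(L)$ a second group law, which is a homomorphism for the first. The two laws coincide and are commutative. Hence $\hat A$ is an additive functor:
$$\hat A(L)=\Lambda\otimes L,\qquad\Lambda:=\hat A(\Z).$$
By \ref{lem:joint} applied to $n\colon\Z\to\Z$, the group $\Lambda$ is torsion free.

In particular, for pointed sections $a$ and $b$, we have the following identities of germs in two variables $g$, $g'$:
\begin{equation*}\tag{\thesubsection.1}\label{equ:germ}
a(gg')=a(g)a(g'),\qquad a(g)b(g')=b(g')a(g).
\end{equation*}
\end{para}

The next lemma is a principle of analytic continuation.

\begin{lem}\label{lem:identity}
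Let $\Pi_1\subset\Pi$ be polyhedra without lines and with non-empty interiors. Then $A(s_\Pi)\to A(s_{\Pi_1})$ is injective.
\end{lem}

\begin{proof}
Let $a$ be in the kernel, and let $K=\{a=e\}$. As in \ref{lem:joint}, the closed point $z$ of $K$ through which $s_{\Pi_1}$ factors is of the form $s_{\Pi_2}$, with $\Pi_1\subset\Pi_2\subset\Pi$. We must show $\Pi_2=\Pi$.

Assume the contrary. Then $\Pi_2$ has a facet whose inequality fails somewhere on $\Pi$. A point in the relative interior of this facet lies in $\Int\Pi$. By a translation, we may assume that this point is $0$.

Let $b=a(1)^{-1}a$. Take a small neighborhood $\Pi'$ such that $b(gg')=b(g)b(g')$ on $s_{\Pi'\times\Pi'}$, and take $w\in\Int\Pi'\cap\Int\Pi_2$. Regarding $w$ as an $s$-point, we have
$$a(wg')=a(w)b(g')\qquad\text{for }g'\in s_{\Pi'}.$$
Here $a(w)=e$, and the left hand side has trivial germ. So $b$ has trivial germ. Thus $a$ is constant on $s_{\Pi''}$ for some neighborhood $\Pi''$. Since $\Int\Pi''$ meets $\Int\Pi_2$, the constant is $e$, and $s_{\Pi''}\to K$ factors through the same point $z$. Hence $\Pi''\subset\Pi_2$. This is impossible, for $0$ is on the boundary of $\Pi_2$.
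\end{proof}

\begin{prop}\label{prop:extend}
A pointed section $a\in A(s_\Pi)$ extends uniquely to a homomorphism $\langle\Pi\rangle\to A$, and this homomorphism is determined by the germ of $a$. The images of any two such homomorphisms commute with each other and with $G$.
\end{prop}

\begin{proof}
By \ref{lem:identity}, the identities \ref{equ:germ}, with $b=a$, hold on $s_{(\Pi/2)\times(\Pi/2)}$. By \ref{equ:sandwich}, they hold on $W_{\Pi/4}\times W_{\Pi/4}$. Since $T_L\subset W_{\Pi/4}$, we obtain for $n\ge1$
$$a(\zeta g)^n=a(\zeta^n)a(g)^n=a(g)^n\qquad(\zeta\in T_L[n],\ g\in W_{\Pi/4}).$$
So $a^n$ descends along the Kummer covering $n\colon W_{\Pi/4}\to W_{n\Pi/4}$. We get $a_n\in A(W_{n\Pi/4})$ such that $a_n(g^n)=a(g)^n$. As $\Lambda$ is torsion free, $a_n$ has the same germ as $a$.

By \ref{lem:identity} and \ref{equ:sandwich}, the $a_n$ glue to an extension of $a$ to the monoid $\bigcup_nW_{n\Pi}$, and the identities \ref{equ:germ} hold on the whole of this monoid. Hence $a$ extends to its group of fractions $\langle\Pi\rangle$. The uniqueness, and the commutation of two images, follow in the same way. The commutation with $G$ follows from \ref{prop:G} (3).
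\end{proof}

\section{The exponential.}\label{sec:exp}

The germs can now be integrated. No finiteness condition is needed for this.

\begin{thm}\label{thm:exp}
There is a homomorphism $\exp\colon E\to A$, functorial in $A$, with the following properties.

$(1)$ $E$ is a filtered union of standard groups $E_F$, all formed from the group $G$ of {\rm\ref{prop:G}}.

$(2)$ The kernel of $\exp$ is a constant central subgroup $Y$, and $Y\cap G=\{e\}$.

$(3)$ The image $A^0$ of $\exp$ is connected and normal, and $A$ is the disjoint union of the cosets $aA^0$, $a\in A(s)/A^0(s)$.
\end{thm}

\begin{para}\label{para:allowed}
Let $\lambda\in\Lambda$ and $0<\gamma\le\infty$. We call the pair $(\lambda,\gamma)$ {\it integrable} if there is a homomorphism $e_\lambda\colon\Gmlog^{(\gamma)}\to A$ with germ $\lambda$. Note that $\Gmlog^{(\gamma)}=\langle\Pi\rangle$, where $\Pi$ is an interval or a half line. So by \ref{prop:extend}, $e_\lambda$ is unique, and the various $e_\lambda$ commute with each other and with $G$. Moreover, every $\lambda$ is integrable for some $\gamma$.

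For a fixed $\gamma$, the integrable $\lambda$ form a subgroup of $\Lambda$. This subgroup is saturated. Indeed, assume that $(n\lambda,\gamma)$ is integrable. On $\Gm$ we have $e_{n\lambda}=e_\lambda^n$, where $e_\lambda$ is defined using a small bound. So $e_{n\lambda}$ kills $\mu_n$, and descends along $n\colon\Gmlog^{(\gamma)}\to\Gmlog^{(\gamma)}$ to a homomorphism with germ $\lambda$.
\end{para}

\begin{para}\label{para:EF}
We construct $E$. Let $F$ be a finite set of integrable pairs, and let $\Lambda_F\subset\Lambda$ be the subgroup generated by their first entries. For each $\gamma$ occurring in $F$, let $\Lambda_{F,\gamma}$ be the saturation in $\Lambda_F$ of the span of those $\lambda$ with $(\lambda,\gamma')\in F$ for some $\gamma'\ge\gamma$. Choose a basis $(\lambda_i)$ of $\Lambda_F$ adapted to this chain, and let $\gamma_i$ be the largest $\gamma$ such that $\lambda_i\in\Lambda_{F,\gamma}$. By \ref{para:allowed}, the pairs $(\lambda_i,\gamma_i)$ are integrable. Put
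$$T_F=\Lambda_F\otimes\Gm,\qquad D_F=\prod_i\lambda_i\otimes\Gmlog^{(\gamma_i)}\subset\Lambda_F\otimes\Gmlog.$$
The product of the $e_{\lambda_i}$ is a homomorphism $D_F\to A$. For $(\lambda,\gamma)\in F$, its restriction to $\lambda\otimes\Gmlog^{(\gamma)}$ is $e_\lambda$, by uniqueness. These subgroups generate $D_F$, so nothing depends on the basis.

The torus $T_F$ is strict and connected. So it maps into $G$, and its image is central. We obtain a standard group and a homomorphism
$$\exp\colon E_F=(G\times D_F)/T_F\to A.$$
Write $\cV_F=E_F/G\subset\Lambda\otimes\Gtrop$. For $F\subset F'$, the map $E_F\to E_{F'}$ is the identity on $G$ and is injective on $\cV_F$. So it is injective. Let $E=\bigcup_FE_F$. The construction is functorial in $A$.
\end{para}

\begin{para}
We prove \ref{thm:exp} (2). Let $Y$ be the kernel of $E(s)\to A(s)$. By \ref{prop:G} (1), the kernel of $\exp$ meets $G$ trivially. The commutators of $E$ lie in $G$, so the kernel is central.

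Let $x\in E(Z)$ be in the kernel. We show that $x$ is locally an element of $Y$. We may assume $x=gd$ with $g\in G(Z)$ and $d\in D_F(Z)$. Let $z$ be a closed point of $Z$, and write $z=s_\Pi$ with $\Pi\subset\Hom(L,\Gamma)$ a neighborhood. Then $g|_z$ is constant, and $d|_z=d(1)\cdot\mu$, where $\mu$ is the restriction of a homomorphism $T_{L,\log}\to\Lambda_F\otimes\Gmlog$ given by an element of $\Lambda_F\otimes L$. By \ref{para:linear}, this element is the germ of $\exp\circ\mu$. That germ is trivial, so $\mu=1$.

Thus $x|_z$ is a constant $y\in Y$. The image of $xy^{-1}$ in $\cV_F$ vanishes at $z$, and hence near $z$. So near $z$, $xy^{-1}$ is a section of $G$ in the kernel of $\exp$, and $x=y$.
\end{para}

\begin{para}\label{para:local}
We prove \ref{thm:exp} (3). Let $a\in A(Z)$, and let $z=s_\Pi$ be a closed point of $Z$ as above. We claim that, on an \'etale neighborhood of $z$,
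\begin{equation*}\tag{\thesubsection.1}\label{equ:local}
a=a_0\exp(x)\qquad\text{with $a_0\in A(s)$ and $x$ a section of some $E_F$.}
\end{equation*}

Write $a|_z=a_0b$ with $b$ pointed. By \ref{prop:extend}, $b$ extends to a homomorphism on $\langle\Pi\rangle$. By \ref{lem:box}, this homomorphism is a product of finitely many $e_\lambda$, so it factors through $\exp$ on some $E_F$. The inclusion $z\to W_\Pi$ extends to a morphism $w$ from an \'etale neighborhood of $z$ to $W_\Pi$. The section $(a_0b(w))^{-1}a$ is trivial at $z$. By \ref{prop:G} (2), it lies in $G$ near $z$. This proves the claim.

So the cosets $a_0A^0$ cover $A$. If two of them meet over a non-empty object, they meet over $s$ by \ref{para:poly}, and are equal. The group $A^0$ is stable under conjugation by $A(s)$, by functoriality, so it is normal. Finally $E$ is connected, since it is generated by $G$ and by points $s_\Pi$ passing through $e$. \qed
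\end{para}

\section{Lattices.}\label{sec:lattice}

In this section we complete the proof of Theorem \ref{thm:main}.

\begin{para}\label{para:discrete}
Let the notation be as in \S\ref{sec:exp}. Let $\cV=E/G$, and let $B_F\subset\Lambda_F\otimes\Gamma$ be the box of \ref{para:standard} for $E_F$. We show that $Y\cap nB_F$ is finite.

The box $nB_F$ is a finite union of polyhedra $\Pi$ without lines. For each of them, $K=(G\times W_\Pi)\times_As$ is quasi-compact by \ref{defn:group} (i). By \ref{thm:exp} (2), the map $K\to E$ is a locally constant function with values in $Y$. It takes every value in $Y\cap\Pi$. So this set is finite.
\end{para}

\begin{para}
We prove \ref{thm:main} (1). Take a quasi-compact $Z\to A$ which is surjective on $s$-points, and cover $Z$ by finitely many affine \'etale neighborhoods on which \ref{equ:local} holds. We see that $A^0$ has finitely many cosets, and that there are $F$ and $n$ such that
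\begin{equation*}\tag{\thesubsection.1}\label{equ:cocompact}
\cV(s)=Y+nB_F.
\end{equation*}

Let $F'\supset F$. By \ref{equ:cocompact}, $B_{F'}$ is covered by translates $y+nB_F$. The elements $y$ which are needed lie in a multiple of $B_{F'}$. By \ref{para:discrete}, their number $m$ is finite. Let $v\in B_{F'}$. Two of the $m+1$ points $jv/m!$ $(0\le j\le m)$ lie in the same translate. So $jv/m!\in2nB_F$ for some $j$ with $1\le j\le m$. Therefore
$$B_{F'}\subset 2n\,m!\,B_F.$$
Let $(\lambda_i,\gamma_i)$ and $(\lambda'_j,\gamma'_j)$ be the pairs chosen in \ref{para:EF} for $F$ and for $F'$. The inclusion above shows that each $\lambda'_j$ is a $\Q$-linear combination of those $\lambda_i$ for which $\gamma'_j\preceq\gamma_i$. Hence $\cV_{F'}=\cV_F$, and $E_{F'}=E_F$.

Thus $E=E_F$ is a standard group. By \ref{para:discrete} and \ref{equ:cocompact}, $Y$ is a lattice. This proves (1).
\end{para}

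For (2), let $E$ be any standard group, let $Y$ be a lattice in $E$, and let $A=E/Y$. We have $G\subset A$ and $A/G=\cV/Y$.

\begin{lem}\label{lem:lift}
A section $a\in A(Z)$ lifts to $E$ locally for the classical \'etale topology.
\end{lem}

\begin{proof}
Since $E=A\times_{\cV/Y}\cV$, it is enough to lift the image of $a$ in $\cV/Y$. It lifts to some $\varphi'\in\cV(Z')$ on a covering $Z'\to Z$. Let $z'\in Z'$ be a closed point over $z\in Z$. The sheaves $\oM^{\gp}\otimes\Q$ have the same stalks at $z$ and at $z'$. So near $z'$, the section $\varphi'$ comes from a section $\varphi$ on an \'etale neighborhood of $z$. Since coverings are open maps, $\varphi$ belongs to $\cV$ and is the desired lift near $z$.
\end{proof}

\begin{para}\label{para:converse}
We prove \ref{thm:main} (2). Let $a\in A(Z)$. \'Etale locally, we may assume that $Z$ is affine with a chart $Q$, that $a$ has a lift with image $\varphi\in\cV(Z)$, and that $n\varphi\in(Q^{\gp})^r$ for some $n\ge1$.

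The locus $\{a\in G\}$ is the disjoint union of the loci $\{\varphi=y\}$, $y\in Y$. The latter is $Z\otimes_{k[Q]}k[R]$, where $R$ is the saturated monoid generated by $Q$ and the elements $\pm n(\varphi_i-y_i)$. Since $\varphi$ is bounded by a multiple of $B$, only finitely many of these loci are non-empty. On $\{a\in G\}$, the condition $a=e$ defines a strict closed subscheme. So $\{a=e\}$ is affine over $Z$, and the \'etale local constructions glue. This proves \ref{defn:group} (i).

For $m\ge1$, let $W_m$ be the product over $i$ of $W_{[-m\gamma_i,m\gamma_i]}$ if $\gamma_i<\infty$, and of $W_{[0,\infty)}\times W_{[0,\infty)}$ if $\gamma_i=\infty$. Map $W_m$ to $D$, using $(x,x')\mapsto x/x'$ on the factors of the second kind. Then
$$U=\coprod_mG\times W_m\to A$$
is a surjection of sheaves.

Write $W_m=W_\Pi\subset T_{L,\log}$, and let $\psi\in(L)^r$ give the map $W_m\to D$. The fiber product $Z\times_A(G\times W_m)$ is the disjoint union over $y\in Y$ of the loci $\{\psi=\varphi+y\}$ in $Z\times W_m$, the equality being taken in $\cV$. Such a locus is $Z\otimes_{k[Q]}k[R]$, where $R\subset Q^{\gp}\oplus L$ is the saturated monoid generated by $Q$, $Q(\Pi)$ and the elements $\pm n(\psi_i-\varphi_i-y_i)$. As $R^{\gp}=Q^{\gp}\oplus L$, it is log smooth over $Z$. So $U\to A$ is log smooth. This proves \ref{defn:group} (ii).

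For large $m$, the map $G\times W_m\to A$ is surjective on $s$-points, since $\cV(s)=Y+mB$. So $A$ is of finite type. It is connected because $E$ is.
\end{para}

\begin{para}
We prove \ref{thm:main} (3). It is enough to see that the construction of \S\ref{sec:exp}, applied to $A=E/Y$, gives back $E$. The lift then exists by functoriality. It is unique because $E'$ is connected and $Y$ is constant.

On strict objects, $\cV/Y$ is a constant sheaf. So the classical part of $A$ is $G$. By \ref{lem:lift}, a pointed section of $A$ on $s_\Pi$ lifts uniquely to a pointed section of $E$. The image of the latter in $\cV$ is an element of $\Q^r\otimes L$. If this element is zero, the section lies in $G$, and is trivial. Hence $\Z^r\subset\Lambda\subset\Q^r$. If $(\lambda,\gamma)$ is integrable, the same argument, applied to an interval or a half line, shows that $\lambda\otimes\Gtrop^{(\gamma)}\subset\cV$. Thus the natural map from $E$ to the group constructed in \ref{para:EF} is bijective on $G$ and on the quotients by $G$. \qed
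\end{para}

\section{The theorems of Cartier and Chevalley.}\label{sec:chev}

\begin{thm}\label{thm:chev}
Let $A$ be a connected log algebraic group of finite type. Write $A=E/Y$ as in {\rm\ref{thm:main}}, with $G$, $T$, $h$ as in {\rm\ref{para:standard}}.

$(1)$ There is a log smooth surjection $U\to A$ with $U$ log flat over $s$. If $G$ is smooth, and in particular if $k$ has characteristic $0$, we can take $U$ log smooth over $s$.

$(2)$ The quotient of $A$ by its center is a classical affine group scheme.

$(3)$ $A$ is separated if and only if $\Ker h$ is finite.

$(4)$ $A$ is proper if and only if $\Ker h$ is finite and $G/h(T)$ is proper.

$(5)$ If $A$ is separated, there is an exact sequence
$$1\to H\to A\to A'\to1,$$
in which $H$ is a classical connected affine group scheme and $A'$ is a proper, commutative, log smooth log algebraic group.
\end{thm}

We use the following classical theorems (see \cite{B}). A connected group scheme $G$ of finite type over $k$ is smooth in characteristic $0$. In general it has an infinitesimal normal subgroup with smooth quotient, and its quotient by its center is affine. If $G$ is smooth, it has a smooth connected affine normal subgroup $G_{\aff}$ such that $G/G_{\aff}$ is an abelian variety.

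\begin{para}
For (1), take the $U$ of \ref{para:converse}. For (2), note that the center of $A$ is generated by the image of $D$ and the center $Z(G)$ of $G$. So the quotient is $G/Z(G)$.

We prove (3). If $\Ker h$ contains a copy of $\Gm$, consider the corresponding map $s_{[-\gamma,\gamma]}\to A$ for small $\gamma$. The locus where it is trivial has underlying scheme $\Gm$, so it is not finite.

Conversely, if $\Ker h$ is finite, we may assume by \ref{para:standard} that $h$ is injective. Then $D$ is the kernel of $E\to G/T$. By \ref{lem:lift} and \ref{para:converse}, it is enough to show that $\{x=e\}$ is finite over $Z$ for $x\in E(Z)$. The condition $x\in D$ is closed. For $x\in D(Z)$, the locus is obtained by identifying finitely many pairs of sections of $M_Z$ and saturating, so it is finite.
\end{para}

\begin{para}
We prove (4). By (3), we may assume that $h$ is injective.

Assume that $G/T$ is proper. Take $n$ with $\cV(s)=Y+nB$, and put $\delta_i=2n\gamma_i$. Glue $W_{[-\delta_i,0]}$ and $W_{[0,\delta_i]}$ along $W_{\{0\}}=\Gm$, and let $C_i$ be the closure of $\Gm$. Its underlying scheme is $\mathbb P^1$. It maps $\Gm$-equivariantly to $\Gmlog^{(\gamma_i)}$, and $C_i(s)=k^\times\times(-\delta_i,\delta_i)$. So $(G\times\prod_iC_i)/T$ is proper over $k$, and maps to $A$ surjectively on $s$-points.

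Conversely, let $Z\to A$ be surjective on $s$-points, with $Z$ proper. We may assume that the underlying scheme of $Z$ is normal. By \ref{lem:lift}, $Z\times_AE$ is a $Y$-torsor for the classical \'etale topology. It is trivial, since $Z$ is normal and $Y$ is free abelian. So we obtain $x\colon Z\to E$. Every element of $G(k)$ has the form $y\,x(z)$ with $y\in Y$ and $z\in Z(s)$. Since $x$ is bounded, only finitely many $y$ occur. Hence $G/T$ is covered by finitely many translates of the image of $Z$, and is proper.
\end{para}

\begin{para}
We prove (5). Dividing by an infinitesimal normal subgroup of $G$, we may assume that $G$ is smooth. Let $T_1$ be the largest quotient torus of $G_{\aff}$. Since $h(T)$ is a central torus of $G_{\aff}$, the map $T\to T_1$ has finite kernel. Choose a subtorus $T_2\subset T_1$ such that $T\times T_2\to T_1$ is an isogeny, and let $H\subset G_{\aff}$ be the inverse image of $T_2$.

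The group $H$ is connected and affine. It is normal in $G$, because $G$ acts trivially on $T_1$. Hence it is normal in $A$. The quotient $A'=A/H$ is given by the data $G/H$, $T\to G/H$, $(\gamma_i)$ and $Y$. Here $G/H$ is a semi-abelian variety, and $T$ maps onto its torus part with finite kernel. So (1) and (4) apply to $A'$. \qed
\end{para}

\begin{rem}
In contrast with the classical case, $H$ is not unique, because $\Gm$ embeds in a log Tate curve. What is canonical, for smooth $G$, is the filtration
$$G_{\aff}\subset G\subset A^0\subset A$$
of a log algebraic group of finite type. Its successive quotients are an affine group, an abelian variety, the tropical group $\cV/Y$, and a finite group.
\end{rem}

\begin{cor}\label{cor:GL}
Let $A$ be connected, separated and of finite type, with classical part $G$.

$(1)$ If $G$ contains no non-trivial central torus, for example if $G$ is semisimple or unipotent, then $A=G$.

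$(2)$ If $A$ is proper and $G$ is smooth, then $G$ is semi-abelian and $A$ is commutative. In particular, for $n\ge2$, no proper log algebraic group has classical part $GL_n$.
\end{cor}

\begin{proof}
In (1), we have $r=0$ by \ref{thm:chev} (3). In (2), $G$ is an extension of an abelian variety by a torus, by \ref{thm:chev} (4).
\end{proof}

\section{Quotients.}\label{sec:quot}

\begin{thm}\label{thm:quot}
Let $1\to N\to A\to A''\to1$ be an exact sequence of sheaves of groups on $(\fs/s)$. If two of the three terms are log algebraic groups of finite type, so is the third.

The commutative log algebraic groups of finite type form an abelian subcategory of the category of abelian sheaves, stable under extensions.
\end{thm}

\begin{para}
{\it Kernels and extensions.} Let $N$ be the kernel of any homomorphism $A\to A''$ of log algebraic groups of finite type. Then $N\to A$ is representable and quasi-compact. So the conditions of \ref{defn:group} for $N$ follow from those for $A$ by base change. Together with the first assertion of \ref{thm:quot}, this gives the second.

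Next assume that $N$ and $A''$ are log algebraic groups of finite type. For $a\in A(Z)$, the locus $\{a=e\}$ is obtained by imposing triviality first in $A''$ and then in $N$. So \ref{defn:group} (i) holds. Take log flat surjections $U_N\to N$ and $U''\to A''$. Replacing $U''$ by a covering, we can lift the second to $U''\to A$. The product map $U_N\times U''\to A$ is surjective. Its base change to any $Z$ is the composite of a base change of $U_N\to N$ and a base change of $U''\to A''$. So it is log flat. The same construction shows that $A$ is of finite type.
\end{para}

\begin{para}\label{para:strictfil}
It remains to treat $A/N$. We mark the data of $N^0$ with the subscript $N$. By functoriality, $G_N\subset G$, $\Lambda_N\subset\Lambda$, $E_N\subset E$ and $Y_N\subset Y$. We first show that $\cV_N$ is a direct factor of $\cV$.

The box $B_N$ lies in a multiple of $B$. So the inclusion $\cV_N(s)\subset\cV(s)$ induces, through $\st$, a linear map $\R^{d_N}\to\R^d$. It sends the lattice $Y_N$ injectively into the lattice $Y$. Hence it is injective.

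For $0\ne\lambda\in\Lambda\otimes\Q=\Q^r$, let $\rho(\lambda)$ be the minimum of the $\gamma_i$ for which the $i$-th coordinate of $\lambda$ is non-zero. Define $\rho_N$ on $\Lambda_N\otimes\Q$ in the same way. Clearly $\rho_N(\lambda)\preceq\rho(\lambda)$. If $\gamma=\rho_N(\lambda)$ is finite, then $\gamma\lambda$ has non-zero image in $\R^{d_N}$, and hence in $\R^d$. This gives $\rho(\lambda)\preceq\rho_N(\lambda)$. So the filtration of $\Lambda\otimes\Q$ defined by $\rho$ induces the one defined by $\rho_N$. An adapted basis of $\Lambda_N\otimes\Q$ therefore extends to one of $\Lambda\otimes\Q$. After changing the tori by isogenies, we may write $T=T_N\times T''$ and $D=D_N\times D''$.
\end{para}

\begin{para}
By \ref{para:strictfil},
$$E'':=E/E_N=\bigl((G/G_N)\times D''\bigr)/T''$$
is a standard group. Since $N^0$ has finite index in $N$, we have $A^0/(N\cap A^0)=E''/Y''$, where $Y''$ is a constant normal subgroup containing the image of $Y$ with finite index.

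The map $\st\colon Y''\to\R^d/\R^{d_N}$ has a lattice as its image, and has a finite kernel $\Phi$, because the same is true for $Y/Y_N$. As $\Gamma$ is torsion free, $\Phi$ is the intersection of $Y''$ with $G/G_N$. So $E''/\Phi$ is a standard group. The normal subgroup $Y''/\Phi$ meets its classical part trivially, and is therefore central. Thus $Y''/\Phi$ is a lattice, and $A^0/(N\cap A^0)$ is a log algebraic group of finite type by \ref{thm:main} (2). Finally, $A/N$ is a finite disjoint union of cosets of this group. \qed
\end{para}

\section{The standard log point.}\label{sec:standard}

We return to fs log schemes in the usual sense.

\begin{para}
Let $t_n$ be $\Spec k$ with the log structure $k^\times\oplus\frac1n\N$. Consider the fs log schemes locally of finite type over $t_n$, with the log flat topology of \cite{K1} 2.3. The conditions (i) and (ii) of \ref{defn:group} make sense on this site. We say that $A$ is of finite type if there is a quasi-compact $Z\to A$ to which every $t_m$-point of $A$ lifts, after $m$ is replaced by a multiple. The construction \ref{para:standard} also makes sense, with $\gamma_i\in\{1,\infty\}$ and $Y\subset E(t_n)$.
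\end{para}

\begin{thm}\label{thm:fs}
Let $A$ be a log algebraic group of finite type over the standard log point $t_1$. Then for some $n$, the pullback of $A$ to $t_n$ is a finite disjoint union of cosets of a subgroup $E/Y$, where $E$ is a standard group and $Y$ is a lattice.
\end{thm}

\begin{para}
Take $\Gamma=\Q$, so that $s=\varprojlim t_n$. A chart over $s$ involves only finitely many rational numbers. Hence a quasi-compact object $Z$ of $(\fs/s)$ is the base change of a finite type fs log scheme $Z_n$ over some $t_n$. Morphisms, coverings and log flat morphisms descend likewise. So $Z\mapsto\varinjlim_mA(Z_n\times_{t_n}t_m)$ defines a log algebraic group $A_s$ of finite type over $s$. Apply \ref{thm:main} to $A_s$, and let $a_j$ be representatives of the cosets.

The following finitely many data descend to some $t_n$.

(a) The points $a_j$, the homomorphism $G\to A$, and the log flat morphism $V\to A$ of \ref{para:V}, with its point $u$ and its factorization through $G$.

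(b) For each factor of $D$, the restriction of $\exp$ to $W_{[-2,2]}$ if $\gamma_i=1$, and to $W_{[0,\infty)}$ if $\gamma_i=\infty$.

(c) The relations stating that the maps in (b) are multiplicative on $W_{[-1,1]}^2$ (resp.\ $W_{[0,\infty)}^2$), commute with each other and with $G$, and restrict to $h$.

If $\gamma_i=1$, extend the map in (b) to a homomorphism on $\Gmlog^{(1)}$ by the rule $g^m\mapsto\exp(g)^m$, using descent as in \ref{prop:extend}. If $\gamma_i=\infty$, extend it to the group of fractions $\Gmlog$. We obtain a homomorphism $E\to A$ over $t_n$. After enlarging $n$, the finitely generated group $Y$ is defined over $t_n$ and lies in the kernel. So we have a morphism
$$f\colon\coprod_ja_j(E/Y)\to A$$
over $t_n$, which becomes an isomorphism over $s$.
\end{para}

\begin{para}
We prove that $f$ is an isomorphism. Lemma \ref{lem:mono} holds over $t_n$, since $\frac1n\Z$ is totally ordered. So the kernel of $G\to A$ is strict, and it is trivial because it is trivial over $s$. The proof of \ref{prop:G} (2) in \ref{para:Gproof} also applies, by (a).

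Let $a\in A(Z)$, and let $z$ be a closed point of $Z$. Since $f$ is surjective over $s$, there are a covering $Z'\to Z$ and a closed point $z'$ of $Z'$ over $z$ such that $a|_{z'}=a_j\,g\exp(d)$ with $g\in G(z')$ and $d\in D(z')$. (The reduced base changes of $z$ to the $t_m$, and the reduced Kummer coverings of these, consist of closed points of coverings of $Z$.) Extend $d$ to an \'etale neighborhood of $z'$. By \ref{prop:G} (2), $a$ lies in the image of $f$ near $z'$. So $f$ is surjective.

Similarly, two sections with the same image under $f$ agree at such a point $z'$. Near $z'$, they then lie in the same coset and have the same image in $\cV/Y$. So they differ by a section of $G$, which is trivial because $G\to A$ is injective. \qed
\end{para}

\begin{thebibliography}{KKN6}

\bibitem[AHLS]{AHLS}
P.\ Achinger, K.\ H\"ubner, M.\ Lara, and J.\ Stix, Logarithmic geometry beyond fs, preprint, 2024.

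\bibitem[A1]{A1}
M.\ Artin, Algebraization of formal moduli I, Global Analysis (Papers in honor of K.\ Kodaira), Univ.\ Tokyo Press, 1969, 21--71.

\bibitem[A2]{A2}
M.\ Artin, Versal deformations and algebraic stacks, Invent.\ Math.\ 27 (1974), 165--189.

\bibitem[B]{B}
M.\ Brion, Some structure theorems for algebraic groups, Proc.\ Sympos.\ Pure Math.\ 94 (2017), 53--126.

\bibitem[ES]{ES}
P.\ Eleftheriou and S.\ Starchenko, Groups definable in ordered vector spaces over ordered division rings, J.\ Symbolic Logic 72 (2007), 1108--1140.

\bibitem[HR]{HR}
E.\ Hrushovski and S.\ Rideau-Kikuchi, Valued fields, metastable groups, Selecta Math.\ 25 (2019).

\bibitem[K1]{K1}
K.\ Kato, Logarithmic structures of Fontaine-Illusie.\ II, arXiv:1905.10678.

\bibitem[K2]{K2}
K.\ Kato, Logarithmic Dieudonn\'e theory, preprint.

\bibitem[KKN2]{KKN2}
T.\ Kajiwara, K.\ Kato, and C.\ Nakayama, Logarithmic abelian varieties, Nagoya Math.\ J.\ 189 (2008), 63--138.

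\bibitem[KKN4]{KKN4}
T.\ Kajiwara, K.\ Kato, and C.\ Nakayama, Logarithmic abelian varieties, Part IV: Proper models, Nagoya Math.\ J.\ 219 (2015), 9--63.

\bibitem[KKN6]{KKN6}
T.\ Kajiwara, K.\ Kato, and C.\ Nakayama, Logarithmic abelian varieties, Part VI: Local moduli and GAGF, arXiv:1904.06014.

\bibitem[KKNd]{KKNd}
T.\ Kajiwara, K.\ Kato, and C.\ Nakayama, Duals of log abelian varieties, arXiv:2607.10078.

\bibitem[MW]{MW}
S.\ Molcho and J.\ Wise, The logarithmic Picard group and its tropicalization, Compos.\ Math.\ 158 (2022), 1477--1562.

\bibitem[S]{Sch}
M.\ Schlessinger, Functors of Artin rings, Trans.\ Amer.\ Math.\ Soc.\ 130 (1968), 208--222.

\bibitem[Z]{Z}
H.\ Zhao, Log abelian varieties over a log point, Doc.\ Math.\ 22 (2017), 505--550.

\end{thebibliography}
\end{document}
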